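\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Om}{\varOmega}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\card}{card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[Small fluctuations and Bragg peaks]
{Small fluctuations imply Bragg peaks \\[1mm]
for Delone sets of finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

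\begin{abstract}
We consider stationary random Delone sets of finite local complexity in
$\R^d$, with $d\ge2$. If the patch counts in balls of radius $s$ have
variance $O(s^{2d-2-\eta})$ for some $\eta>0$, there is a relatively dense
set of Bragg peaks, and the point set lies in a cut and project set up to
arbitrarily small density. For $d\ge 3$, this covers all ensembles with
fluctuations of central limit size, whatever their entropy. With no
assumption on the fluctuations, we show that some smooth patch observable
has correlations that decay more slowly than an inverse square. Both
exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

How much disorder can a point set sustain before it loses its Bragg peaks?
Baake, Lenz and Richard \cite{BLR} proved that a Delone set with finite
local complexity (FLC), uniform cluster frequencies and pure point
diffraction has entropy $0$. Positive entropy thus produces diffuse
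scattering. Whether Bragg peaks survive next to it is a separate question,
and it is the one on which the random tiling theory of quasicrystals
depends. Elser \cite{Els} and Henley \cite{Hen} argued that they do survive
in three dimensions. The argument postulates a Gaussian elasticity theory
for the so-called phason field.

Among the usual indicators of order, FLC looks like the weakest. It only
says that there are finitely many local configurations up to translation,
and it is normally treated as a technical assumption. We show that it has
strong consequences at long range as soon as $d\ge2$. Our main
{\bf Theorem} reads as follows.

\medskip\noindent
\textit{Consider a stationary random Delone set of finite local complexity
in $\R^d$, with $d\ge 2$.
\begin{itemize}
\item[{\rm(a)}] Suppose that the number of copies of each patch in a ball
of radius $s$ has variance $O(s^{2d-2-\eta})$ for some $\eta>0$. Then, the
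Bragg peaks are relatively dense. After removing a subset of arbitrarily
small density, the point set is contained in a cut and project set.
\item[{\rm(b)}] In every case, there are an $\eta>0$ and a smooth patch
observable whose covariance at distance $|t|$ is not $O(|t|^{-2+\eta})$.
\item[{\rm(c)}] For every $\eta>0$, there is a mixing example, with no
Bragg peak except at $0$, for which all these variances are
$O(s^{2d-2+\eta})$ and all these covariances are $O(|t|^{-2+\eta})$.
\end{itemize}}

\medskip

See Corollary~\ref{coro:var} and Theorems~\ref{thm:square} and
\ref{thm:sharp} for the exact statements. Since $d<2d-2$ for $d\ge3$, part
(a) says that \emph{an FLC structure in three-space with fluctuations of
central limit size always has Bragg peaks}. We assume no repetitivity, no
inflation rule, no Gibbs property and no Gaussian behaviour. By part (b), no
FLC structure in dimension $d\ge2$ has rapidly decaying correlations.

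Part (a) uses the statistics of patches, and the examples in (c) show that
the statistics of the points alone would not suffice. They do suffice when
the edge vectors are generic, by Theorem~\ref{thm:shape}. There is also a
version for a single set: any uniform power saving in the Gauss circle
problem for its patches implies the Meyer property, by
Theorem~\ref{thm:meyer}.

\smallskip

The argument for (a) and (b) has four parts.
\begin{itemize}
\item[(i)] The set lifts to a lattice $\Z^n$. The lift has a smooth
interpolation whose gradient depends \emph{linearly} on finitely many patch
densities.
\item[(ii)] A gradient has no curl. Hence, the small angle scattering of
these patches controls the distance of the lift from a plane, see
Lemma~\ref{lem:var}.
\item[(iii)] The autocorrelation is a positive measure. This converts (ii)
into a lower bound for the diffracted intensity near each point of a dual
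lattice, at every resolution, see Theorem~\ref{thm:DW}. Part (a) follows.
\item[(iv)] By Baire's theorem, fast decay of correlations would give an
upper bound for the same intensity. The two bounds are incompatible at large
wave vectors, which proves (b).
\end{itemize}

We now turn to earlier work. The idea that three-dimensional random tilings
diffract because their phason fluctuations stay bounded belongs to
\cite{Els,Hen}. Rigorous diffraction results for some particular random
tilings can be found in \cite{BH}. The lift in (i) is the address map of
Lagarias \cite{Lag}, who showed that it is almost linear precisely for Meyer
sets. Its interpolation is in the spirit of Kellendonk's pattern equivariant
forms \cite{Kel}. Step (ii) uses the standard spectral criterion for a
stationary gradient to have a stationary potential, compare \cite{BS}.

Strungaru \cite{Str} proved that Meyer sets have a relatively dense set of
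Bragg peaks. Part (a) replaces the Meyer property by a statistical
condition. Kellendonk and Sadun \cite{KS} relate the Meyer property to
continuous eigenfunctions, and also show that it does not follow from pure
point diffraction. For substitution tilings, the dependence of the spectrum
on the edge vectors was analysed by Clark and Sadun \cite{CS}.

On the line, Aizenman, Goldstein and Lebowitz \cite{AGL} showed that bounded
number fluctuations force a periodic factor. Theorem~\ref{thm:shape} is a
counterpart for FLC sets in any dimension. The integral condition in it is
known as finite Coulomb energy, and has been related to hyperuniformity and
to transport in \cite{HL,LY}. Part (b) has no analogue on the line. Indeed,
a Bernoulli tiling by two intervals with a Diophantine length ratio mixes
faster than any power, by work of Dolgopyat \cite{Dol}.

\smallskip

Section~\ref{sec:set} fixes the setting, and Section~\ref{sec:phason}
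constructs the phason field. The intensity bound is derived in
Section~\ref{sec:DW} and applied to part (a) in Section~\ref{sec:bragg}.
Parts (b) and (c) occupy Section~\ref{sec:square}. Generic edge vectors are
treated in Section~\ref{sec:shape}. We close with random tilings and Meyer
sets in Section~\ref{sec:appl}.

\section{Delone dynamical systems and structure factors}\label{sec:set}

We write $B_s(t)$ for the closed ball of radius $s$ around $t$, and
$B_s=B_s(0)$. Further, $e(s)=\exp(2\pi\mathrm{i}s)$ and
$\widehat\varphi(p)=\int\varphi(t)\,e(-p\cdot t)\dd t$. The letters $c$ and
$C$ denote positive constants, which may depend on the system and may change
from line to line.

Fix $0<r\le R$. All our point sets $\omega\subset\R^d$ have distances at
least $2r$ between distinct points and meet every closed ball of radius $R$.
A \emph{$D$-patch} of $\omega$ is a set $(\omega-x)\cap B_D$ with
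$x\in\omega$. Throughout, $\Om$ is a translation invariant family of such
Delone sets that is closed in the local topology and has \emph{finite local
complexity}. This means that, for each $D$, only finitely many $D$-patches
occur in all of $\Om$. Hulls of FLC Delone sets are examples, and so are
random tiling ensembles. The space $\Om$ is compact, and $\R^d$ acts on it
by $\alpha_t\omega=\omega-t$.

Let $m$ be an invariant probability measure on $\Om$, not necessarily
ergodic, and let $\rho$ be the mean density of points. The \emph{Palm
measure} is the probability measure $\nu$ on
$\varXi=\{\xi\in\Om:0\in\xi\}$ that satisfies
\begin{equation}\label{campbell}
 \int_\Om\sum_{x\in\omega}F(\omega-x,-x)\dd m(\omega)
 =\rho\int_\varXi\int_{\R^d}F(\xi,t)\dd t\dd\nu(\xi)
\end{equation}
for all measurable $F\ge0$. As an open ball of radius $r$ holds at most one
point, every measurable $F\ge0$ on $\Om$ obeys
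\begin{equation}\label{box}
 \rho\int_\varXi\int_{|t|<r}F(\xi-t)\dd t\dd\nu(\xi)\le\int_\Om F\dd m .
\end{equation}
The \emph{autocorrelation} is the positive measure
\[
 \gamma=\rho\int_\varXi\sum_{x\in\xi}\delta_x\dd\nu(\xi),
\]
and its Fourier transform $\widehat\gamma$ is the \emph{diffraction}. The
atoms of $\widehat\gamma$ are the \emph{Bragg peaks}. For ergodic $m$, this
is the diffraction of almost every $\omega$, see \cite{Gou,BL}.

The operators $U_tF=F\circ\alpha_t$ on $L^2(\Om,m)$ have a spectral
resolution $U_t=\int e(p\cdot t)\dd E(p)$. The spectral measure of $F$ is
$\sigma_F=\|E(\cdot)F\|^2$. For a $D$-patch $P$, let $\mu_P^\omega$ be the
sum of $\delta_x$ over all $x\in\omega$ with $(\omega-x)\cap B_D=P$. For a
bounded real function $\varphi$ of compact support, put
\[
 F_{P,\varphi}(\omega)=(\varphi*\mu^\omega_P)(0),\qquad
 C_{P,\varphi}(t)=\int F_{P,\varphi}\,U_tF_{P,\varphi}\dd m
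 -\Bigl(\int F_{P,\varphi}\dd m\Bigr)^2 .
\]
We call $F_{P,\varphi}$ a \emph{smooth patch observable} when
$\varphi\in C_c^\infty(\R^d)$. The \emph{structure factor} of $P$ is the
positive, translation bounded measure $S_P$ for which
$F_{P,\varphi}-\int F_{P,\varphi}\dd m$ has spectral measure
$|\widehat\varphi|^2S_P$, for all $\varphi$. The choice $D=0$ gives the
Dirac comb of all points, whose structure factor we call $S_\bullet$. One
has $\widehat\gamma=\rho^2\delta_0+S_\bullet$.

Our hypotheses will only involve the finite set $\cP$ of $4R$-patches. Put
\[
 S=\sum_{P\in\cP}S_P,\qquad
 V(\ve)=1+\int_{B_1}\frac{\dd S(p)}{|p|^2+\ve^2}\qquad(0\le\ve\le1).
\]
Here, an atom of $S$ at $0$ makes $V(0)$ infinite. The combs $\mu_P^\omega$
with $P\in\cP$ add up to the comb of all points, so
$S_\bullet\le\card(\cP)\,S$.

Finally, fix an even Schwartz function $K\ge0$ with
$0\le\widehat K\le\widehat K(0)=1$, such that $\widehat K$ is positive
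precisely on the open unit ball. One may take $K=f^2$, where $\|f\|_2=1$ and
$\widehat f\ge0$ is smooth, even, and positive precisely on $\{|p|<1/2\}$.
Set $K_\ve(t)=\ve^dK(\ve t)$.

\begin{lemma}\label{lem:decay}
Let $0<s<d$ and suppose that $|C_{P,\varphi}(t)|\le b\,|t|^{-s}$ for all
$t\neq0$. If $|\widehat\varphi|\ge1$ on $B_\ve(k)$, one has
$S_P(B_\ve(k))\le C\,b\,\ve^s$, where $C$ only depends on $d$, $s$ and $K$.
\end{lemma}

\begin{proof}
As $\widehat K\ge c$ on $B_{1/2}$, the number $c\,S_P(B_\ve(k))$ is at most
\[
 \int\widehat K\Bigl(\frac{p-k}{2\ve}\Bigr)|\widehat\varphi(p)|^2\dd S_P(p)
 \le\int K_{2\ve}(t)\,|C_{P,\varphi}(t)|\dd t
 \le b\,(2\ve)^s\!\int K(t)\,|t|^{-s}\dd t .\qedhere
\]
\end{proof}

\section{Addresses and the phason field}\label{sec:phason}

Let $M\subset\R^d$ be the group generated by the sets $\omega-\omega$ with
$\omega\in\Om$. Given $x\neq y$ in $\omega$, divide the segment between them
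into $\lceil|x-y|/R\rceil$ equal parts, and move each division point to a
nearest point of $\omega$. This joins $x$ to $y$ by steps of length at most
$3R$, and only finitely many such step vectors exist. Hence, $M$ is free
Abelian of some finite rank $n\ge d$. As in \cite{Lag}, we fix an
isomorphism $a\colon M\to\Z^n$, the \emph{address map}. Let
$L\colon\R^n\to\R^d$ be the linear map with $La(x)=x$ for $x\in M$.

\begin{lemma}\label{lem:interpol}
There are matrix valued functions $G_P\in C_c^\infty(\R^d,\R^{n\times d})$,
for $P\in\cP$, with the following property. For each $\omega\in\Om$, there
is a smooth map $u_\omega\colon\R^d\to\R^n$ with $u_\omega(0)=0$,
\[
 u_\omega'=\sum_{P\in\cP}G_P*\mu_P^\omega,\qquad\text{and}\qquad
 u_\omega(x)-u_\omega(y)=a(x-y)\quad\text{for all }x,y\in\omega .
\]
\end{lemma}

\begin{proof}
Take a smooth $\chi\ge0$ that is positive on $B_R$ and supported in the
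interior of $B_{2R}$. Take a smooth $\vartheta$ with
$0\le\vartheta\le\vartheta(0)=1$ that is supported in the interior of $B_r$.
For $x\in\omega$, define
\[
 q_x(t)=\chi(t-x)\prod_{y\in\omega\setminus\{x\}}\bigl(1-\vartheta(t-y)\bigr),
 \qquad \chi_x=\frac{q_x}{\sum_{y\in\omega}q_y}.
\]
If $x$ is a point of $\omega$ nearest to $t$, one has
$q_x(t)=\chi(t-x)>0$. So the $\chi_x$ form a smooth partition of unity, with
$\chi_x(x)=1$. Fix $x_0\in\omega$, and let $u_\omega$ be the function
$\sum_x\chi_x\,a(x-x_0)$ minus its value at $0$. It has the required
increments on $\omega$. From $\sum_x\chi_x'=0$ and $\sum_y\chi_y=1$, we get
\[
 u_\omega'(t)=\sum_{y\in\omega}
 \Bigl(\chi_y(t)\sum_{x\in\omega}a(x-y)\,\chi_x'(t)\Bigr).
\]
The term with index $y$ vanishes unless $t\in B_{2R}(y)$, and it only
involves the points of $\omega$ in $B_{2R}(t)$. It is therefore a smooth
function of $t-y$ that is determined by the $4R$-patch at $y$.
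\end{proof}

In particular, the maps $u_\omega$ are uniformly Lipschitz, and
$u'_\omega(t)=u'_{\omega-t}(0)$. Define the \emph{mean slope}
$A=\int u_\omega'(0)\dd m(\omega)$, so that $\int u_\omega(t)\dd m=At$. The
Lipschitz function $Lu_\omega(t)-t$ is constant on $\omega$ and vanishes at
$0$. Thus, it is bounded, uniformly in $\omega$, and integration gives
$LA=I$. Consequently, $\varPi=I-AL$ is a projection of $\R^n$ onto the
\emph{internal space} $H=\ker L$. Put
\[
 x^\star=\varPi a(x),\qquad h_\omega=\varPi u_\omega,\qquad
 g(\omega)=h_\omega'(0).
\]
We call $h$ the \emph{phason field}. For $s,t\in\R^d$ and
$x\in\xi\in\varXi$, it satisfies
\begin{equation}\label{cocycle}
 h_\omega(t+s)=h_\omega(t)+h_{\omega-t}(s),\qquad
 h'_\omega(t)=g(\omega-t),\qquad h_\xi(x)=x^\star .
\end{equation}

Let $\sigma$ be the sum of the spectral measures of the entries of the
matrix $g$. This is a finite measure. We have $\int g\dd m=\varPi A=0$, so
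Lemma~\ref{lem:interpol} writes each entry as a sum of centred observables
$F_{P,\varphi}$ with $P\in\cP$. Therefore $\sigma\le CS$, and
\begin{equation}\label{WV}
 W(\ve):=1+\int_{\R^d}\frac{\dd\sigma(p)}{|p|^2+\ve^2}\le C\,V(\ve)
 \qquad(0\le\ve\le1).
\end{equation}

\begin{lemma}\label{lem:var}
For all $t\in\R^d$ and\/ $0<\ve\le1$, one has
\[
 \int_{B_1(t)}|x^\star|^2\dd\gamma(x)\le C\,(1+\ve^2|t|^2)\,W(\ve).
\]
If $W(0)<\infty$, there is a square integrable $v\colon\Om\to H$ such that
$h_\omega(t)=v(\omega-t)-v(\omega)$ for all $t$ and all $\omega$ in an
invariant set of full measure.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_d$ be the columns of $g$, and view $h(t)$ as a function of
$\omega$. Then,
\[
 h(t)=\int_0^1U_{st}\sum_jt_jg_j\dd s .
\]
Below, functions of $p$ act via the spectral resolution $E$. All derivatives
of $h_\omega$ are bounded, and the second derivatives are symmetric. Hence,
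$p_ig_j=p_jg_i$ for all $i,j$. Put
\[
 v_\ve=\sum_j\frac{p_j\,\mathbf 1_{\{|p|>\ve\}}}{2\pi\mathrm i\,|p|^2}\,g_j .
\]
Then, $2\pi\mathrm i\,p_iv_\ve=\mathbf 1_{\{|p|>\ve\}}\,g_i$, and so
\[
 h(t)=U_tv_\ve-v_\ve+E(B_\ve)h(t).
\]
Here, $\|v_\ve\|^2\le W(\ve)$ and
$\|E(B_\ve)h(t)\|^2\le|t|^2\sigma(B_\ve)\le2\ve^2|t|^2W(\ve)$. This gives
$\|h(t)\|^2\le C(1+\ve^2|t|^2)W(\ve)$.

Now, let $\xi\in\varXi$, $x\in\xi\cap B_1(t)$ and $|s|<r$. By
\eqref{cocycle} and the Lipschitz property,
$|x^\star-h_{\xi-s}(t)|\le C$. The number of such points $x$ is bounded, so
\eqref{box} yields $\int_{B_1(t)}|x^\star|^2\dd\gamma\le C(1+\|h(t)\|^2)$.
This proves the first claim.

If $W(0)<\infty$, we have $\sigma(\{0\})=0$ and may take $\ve=0$ above.
With $v=\mathrm{Re}\,v_0$, we obtain $h(t)=U_tv-v$ in $L^2$ for each $t$. By
Fubini's theorem, for almost every $\omega$, the function
$t\mapsto v(\omega-t)-h_\omega(t)$ equals $v(\omega)$ almost everywhere. The
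set of all $\omega$ for which this function is almost everywhere constant is
invariant. On this set, redefine $v(\omega)$ to be that constant. By
\eqref{cocycle}, the identity then holds for all $t$.
\end{proof}

\section{A Debye--Waller inequality}\label{sec:DW}

The map $(L,\varPi)\colon\R^n\to\R^d\times H$ is invertible, with inverse
$(t,y)\mapsto At+y$. Therefore,
\[
 \cL=\{(x,x^\star):x\in M\}
\]
is a lattice in $\R^d\times H$. Its dual lattice $\cL^\circ$ consists of the
pairs $(k,\kappa)$ with $k\cdot x+\kappa\cdot x^\star\in\Z$ for all
$x\in M$. For a regular model set built from $\cL$, the strong Bragg peaks
are at the points $k$ with small $\kappa$. The next result shows what
remains of these peaks in an arbitrary FLC ensemble.

\begin{theorem}\label{thm:DW}
There is a constant $C$ such that, for all $(k,\kappa)\in\cL^\circ$ and\/
$0<\ve\le1$,
\[
 \widehat\gamma\bigl(B_\ve(k)\bigr)\ge\rho^2-C\,|\kappa|^2\,W(\ve).
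\]
The same holds with $V$ in place of\/ $W$.
\end{theorem}

\begin{proof}
For $x\in M$, we have
\[
 \cos(2\pi k\cdot x)=\cos(2\pi\kappa\cdot x^\star)
 \ge1-2\pi^2|\kappa|^2|x^\star|^2 .
\]
The measure $K_\ve\gamma$ is positive, symmetric and carried by $M$. Hence,
\begin{align*}
 \widehat\gamma\bigl(B_\ve(k)\bigr)
 &\ge\int\widehat K\Bigl(\frac{p-k}{\ve}\Bigr)\dd\widehat\gamma(p)
 =\int K_\ve(x)\cos(2\pi k\cdot x)\dd\gamma(x)\\
 &\ge\int K_\ve\dd\gamma-2\pi^2|\kappa|^2\int K_\ve(x)\,|x^\star|^2\dd\gamma(x).
\end{align*}
The first term equals $\int\widehat K(p/\ve)\dd\widehat\gamma(p)$, which is
at least $\widehat\gamma(\{0\})\ge\rho^2$. For $x\in B_1(t)$, we have
$K_\ve(x)\le C\ve^d(1+\ve|t|)^{-d-3}$. By Lemma~\ref{lem:var}, the last
integral is thus at most
\[
 C\,W(\ve)\int\ve^d(1+\ve|t|)^{-d-3}(1+\ve^2|t|^2)\dd t\le C\,W(\ve).
\]
The statement for $V$ follows from \eqref{WV}.
\end{proof}

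To apply this, we need a supply of dual lattice points with small $\kappa$.

\begin{lemma}\label{lem:dirichlet}
For $0<\delta\le1$, the set
$\{k:(k,\kappa)\in\cL^\circ\text{ for some }|\kappa|\le\delta\}$ is
relatively dense in $\R^d$. It contains a point $k$ with
$2\le|k|\le C\delta^{-(n-d)}$.
\end{lemma}

\begin{proof}
Let $b$ be the covering radius of $\cL^\circ$. The lattice points with
$|\kappa|\le b$ project to a relatively dense subset of $\R^d$. Sort them
into $N\le C\delta^{-(n-d)}$ classes, in each of which $\kappa$ varies by at
most $\delta$. Choose a representative of each class and subtract it from
all members of its class. This changes $k$ by a bounded amount, which proves
the first claim. Next, choose lattice points within distance $b$ of
$(j(2b+2)k_0,0)$ for $j=0,\dots,N$, where $k_0$ is a unit vector. Two of
them lie in the same class, and their difference proves the second claim.
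\end{proof}

\section{Small fluctuations and Bragg peaks}\label{sec:bragg}

By a \emph{cut and project set}, we mean a translate of
$\{x\in M:x^\star\in B\}$, where the window $B$ is a ball in $H$. No
denseness of $M^\star$ in $H$ is required.

\begin{theorem}\label{thm:main}
Suppose that $\int_{B_1}|p|^{-2}\dd S(p)<\infty$ or, more generally, that
$W(0)<\infty$.
\begin{itemize}
\item[(i)] One has $\widehat\gamma(\{k\})\ge\rho^2-C|\kappa|^2$ for all
$(k,\kappa)\in\cL^\circ$. For each\/ $0<b<\rho^2$, the Bragg peaks of
intensity greater than $b$ are relatively dense.
\item[(ii)] For each $T>0$, almost every $\omega$ has a subset $\omega_T$
that lies in a cut and project set with a window of radius $T$. The map
$\omega\mapsto\omega_T$ is measurable and commutes with translations, and
$\omega\setminus\omega_T$ has mean density at most $C/T^2$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{WV}, we have $W(0)<\infty$ in either case. Let $\ve\to0$ in
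Theorem~\ref{thm:DW} and apply Lemma~\ref{lem:dirichlet} to obtain (i).

For (ii), take $v$ from Lemma~\ref{lem:var} and put
$\omega_T=\{x\in\omega:|v(\omega-x)|\le T\}$. For $x,x_0\in\omega$, we have
$v(\omega-x)=v(\omega-x_0)+(x-x_0)^\star$ by \eqref{cocycle}. Thus,
\[
 \omega_T\subset x_0+\{x\in M:|x^\star+v(\omega-x_0)|\le T\}.
\]
By \eqref{box}, invariant null sets for $m$ are null sets for $\nu$. Since
$v$ is uniformly Lipschitz along orbits, \eqref{box} also gives
$\int|v|^2\dd\nu<\infty$. The mean density of $\omega\setminus\omega_T$ is
$\rho\,\nu(\{|v|>T\})$, and Chebyshev's inequality completes the proof.
\end{proof}

For ergodic $m$, the mean density in (ii) is also the almost sure density.
Part (a) of the main theorem is the following consequence.

\begin{coro}\label{coro:var}
Suppose that $\Var\bigl(\mu_P^\omega(B_s)\bigr)=O(s^{2d-2-\eta})$ as
$s\to\infty$, for some $\eta>0$ and all $P\in\cP$. Then, the conclusions of
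Theorem~$\ref{thm:main}$ hold. For $d\ge3$, they hold in particular if these
variances are $O(s^d)$, and also if $S$ has a bounded density near $0$.
\end{coro}

\begin{proof}
The variance equals $\int|\widehat{\mathbf 1_{B_s}}|^2\dd S_P$, and the
integrand is at least $c\,s^{2d}$ for $|p|\le1/(8s)$. Hence,
$S(B_\ve)=O(\ve^{2+\eta})$. A bounded density gives this estimate with
$\eta=d-2$. Summation over dyadic shells shows that
$\int_{B_1}|p|^{-2}\dd S$ is finite.
\end{proof}

\section{The inverse square law}\label{sec:square}

We now drop all assumptions on the fluctuations.

\begin{theorem}\label{thm:square}
Let $d\ge2$, and let $m$ be any invariant probability measure on $\Om$.
Then, there are $P\in\cP$, a real $\varphi\in C_c^\infty(\R^d)$ and
$\eta>0$ with
\[
 \limsup_{|t|\to\infty}\;|t|^{2-\eta}\,|C_{P,\varphi}(t)|=\infty .
\]
\end{theorem}

\begin{proof}
Suppose instead that $C_{P,\varphi}(t)=O(|t|^{-2+\eta})$ for all $P\in\cP$,
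all $\varphi$ and all $\eta>0$. Fix a real, even and smooth $\psi$ with
support in $B_1$, such that $\widehat\psi\ge0$ everywhere and
$\widehat\psi\ge1$ on $B_1$. A multiple of the convolution square of a
narrow even bump will do.

\smallskip
\emph{Lower bound.} Let $0<\eta\le1$. Since $2-\eta<d$,
Lemma~\ref{lem:decay} with $\varphi=\psi$ gives
$S(B_\ve)\le C_\eta\,\ve^{2-\eta}$. Hence, $V(\ve)\le C_\eta\,\ve^{-\eta}$,
and Theorem~\ref{thm:DW} yields
\begin{equation}\label{lower}
 \widehat\gamma\bigl(B_\ve(k)\bigr)\ge\rho^2-C_\eta\,|\kappa|^2\ve^{-\eta}
 \qquad\text{for }(k,\kappa)\in\cL^\circ,\ 0<\ve\le1 .
\end{equation}

\emph{Upper bound.} Consider the Fr\'echet space of real smooth functions
with support in $B_1$. The quadratic forms
$q(\varphi)=|t|\,C_{P,\varphi}(t)$, indexed by $t\in\R^d$ and $P\in\cP$, are
continuous. By assumption, they are pointwise bounded. Baire's theorem shows
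that they are uniformly bounded near some $\varphi_0$. The identity
\[
 2q(\varphi)=q(\varphi_0+\varphi)+q(\varphi_0-\varphi)-2q(\varphi_0)
\]
moves this bound to a neighbourhood of $0$. So, there is an integer $N$ with
\[
 |C_{P,\varphi}(t)|\le C\,\|\varphi\|_{C^N}^2\,|t|^{-1}
\]
for all such $\varphi$, all $P\in\cP$ and all $t\ne0$. Choose
$\varphi(t)=2\psi(t)\cos(2\pi k\cdot t)$. Then, $\widehat\varphi\ge1$ on
$B_1(k)$ and $\|\varphi\|_{C^N}\le C(1+|k|)^N$. Lemma~\ref{lem:decay} with
$s=1$ gives
\begin{equation}\label{upper}
 \widehat\gamma\bigl(B_\ve(k)\bigr)\le\card(\cP)\,S\bigl(B_\ve(k)\bigr)
 \le C\,|k|^{2N}\ve\qquad\text{for }|k|\ge2,\ 0<\ve\le1 .
\end{equation}

\emph{Comparison.} Put $b=2N(n-d)+1$, $\eta=1/b$ and $\ve=\delta^{\,b}$.
Take $(k,\kappa)$ from the second claim of Lemma~\ref{lem:dirichlet}. Then,
\eqref{lower} and \eqref{upper} give $\rho^2-C_\eta\,\delta\le C\delta$,
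which is false for small $\delta$.
\end{proof}

The exponents in Corollary~\ref{coro:var} and Theorem~\ref{thm:square} are
best possible.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and\/ $0<\eta<1$. There is a mixing FLC system $(\Om,\alpha,m)$
such that
\[
 C_{P,\varphi}(t)=O(|t|^{-2+\eta})\qquad\text{and}\qquad
 \Var\bigl(\mu_P^\omega(B_s)\bigr)=O(s^{2d-2+\eta})
\]
for all patches $P$, of any radius, and all real
$\varphi\in C_c^\infty(\R^d)$. Its diffraction is the sum of
$\rho^2\delta_0$ and a measure with a smooth density.
\end{theorem}

\begin{proof}
We cut a lattice along a rough random surface.

\smallskip
\emph{Step 1: The construction.} Choose $\theta\in\R^d$ and $N\ge1$ such
that $|q_0+q\cdot\theta|\ge c\,(1+|q|)^{-N}$ for all non-zero
$(q,q_0)\in\Z^d\times\Z$. Almost every $\theta$ has this property with
$N=d+1$. The lattices
\[
 \varGamma=\{(z-z_0\theta,z_0):(z,z_0)\in\Z^{d+1}\},\qquad
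 \varGamma^\circ=\{(q,q_0+q\cdot\theta):(q,q_0)\in\Z^{d+1}\}
\]
in $\R^d\times\R$ are dual to each other, and $\varGamma$ projects
injectively to $\R^d$.

Take a Poisson process of intensity $1$ in $\R^d$, with independent marks
$X_p$ that are uniform in $[-1,1]$. Delete every point that has another
point within distance $2$. Put $\zeta(t)=\sum_pX_p\,b(t-p)$, where $p$ runs
through the remaining points, and $b$ is smooth, supported in $B_1$ and
equal to $1$ on $B_{1/2}$. The field $\zeta$ is stationary, and each of its
derivatives has a deterministic bound. Its restrictions to two sets at
distance greater than $6$ are independent.

Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\zeta$, which we call
\emph{layers}. With $\beta=\eta/3$ and $\ell_i=\exp(\sqrt i\,)$, define
\[
 y(t)=c_1\sum_{i\ge1}\ell_i^{\,\beta}\bigl(\zeta_i(t/\ell_i)-\zeta_i(0)\bigr).
\]
As $\sum_i\ell_i^{\,\beta-1}<\infty$, each derivative of $y$ of positive
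order has a deterministic bound. Choose $c_1>0$ so small that $y$ varies by
at most $1/2$ on every unit cube.

Let $Y$ be a uniformly distributed coset in $\T=\R^{d+1}/\varGamma$,
independent of the layers. Fix $\tau\in C_c^\infty(\R)$ with $0\le\tau\le1$
and $\tau=1$ on $[-1,1]$. Given $Y$ and the layers, keep each point
$(x,s)\in Y$ independently with probability $\tau(s+y(x))$. Let $\omega$
consist of the first coordinates $x$ of the points that are kept.

The coset $Y$ consists of translates of $\Z^d$ at heights $s$ that are
spaced $1$ apart. For any closed unit cube, one of these heights has
$|s+y|\le1$ throughout the cube. So $\omega$ meets every such cube. If two
kept points satisfy $|x-x'|\le D$, then $|s-s'|\le C(1+D)$, and $x-x'$
belongs to a fixed finite set. This gives uniform discreteness and FLC.
Finally, $\omega-t$ arises by the same rule from
\[
 y^t=y(t+\cdot)-y(t),\qquad Y^t=Y+(-t,y(t)),
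\]
and $(Y^t,y^t)$ has the law of $(Y,y)$. The law $m$ of $\omega$ is thus
invariant, and we let $\Om$ be its support.

\smallskip
\emph{Step 2: Fourier expansion.} Let $F=F_{P,\varphi}$ with smooth
$\varphi$, and choose $D$ such that $F$ only depends on $\omega\cap B_D$.
The conditional expectation $f(Y,y)=\EE(F\mid Y,y)$ is a sum over
$(x,s)\in Y$ with boundedly many non-zero terms. Each term is $\varphi(-x)$
times boundedly many factors $\tau$ or $1-\tau$, evaluated at
$s+s'+y(x+x')$ with $(x',s')\in\varGamma$. Consequently, $f$ depends on $y$
only through $y|_{B_D}$, and it is Lipschitz in this variable for the
supremum norm. Also, $f$ is smooth in $Y$, with bounds that do not depend on
$y$. Its Fourier coefficients on $\T$ therefore satisfy
\begin{equation}\label{coeff}
 |f_\lambda(y)|\le C_j\,(1+|\lambda|)^{-j}
 \qquad\text{for all }\lambda\in\varGamma^\circ,\ j\ge0 .
\end{equation}
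For $|t|>2D$, the variables $F(\omega)$ and $F(\omega-t)$ are independent
given $(Y,y)$. Integration over $Y$ leads to
\begin{equation}\label{expand}
 C_{P,\varphi}(t)=\mathrm{Cov}\bigl(f_0(y^t),f_0(y)\bigr)
 +\!\!\sum_{0\neq\lambda=(k,\kappa)\in\varGamma^\circ}\!\! e(-k\cdot t)\,
 \EE\Bigl(f_\lambda(y^t)\,\overline{f_\lambda(y)}\,e(\kappa\,y(t))\Bigr).
\end{equation}
From now on, let $|t|$ be large.

\smallskip
\emph{Step 3: The first term.} Condition on the layers with
$6\ell_i\ge|t|-2D$. Then, $f_0(y)$ and $f_0(y^t)$ become independent. The
contribution of these layers to $y|_{B_D}$ or to $y^t|_{B_D}$ is at most
\[
 C\sum_{6\ell_i\ge|t|-2D}\ell_i^{\,\beta-1}\le C\,|t|^{\beta-1}\log|t| .
\]
By the Lipschitz property, both conditional expectations are constant up to
an error of this order. The first term in \eqref{expand} is therefore
$O(|t|^{2\beta-2}\log^2|t|)$, hence $O(|t|^{-2+\eta})$.

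\smallskip
\emph{Step 4: The sum.} We show that the sum in \eqref{expand} decays faster
than any power of $|t|$. For the terms with $|\lambda|>|t|^{\beta/(4N)}$,
this follows from \eqref{coeff}. All other terms have
$|\kappa|\ge c\,|t|^{-\beta/4}$, by the choice of $\theta$.

There are at least $\frac12\log^2|t|$ indices $i$ with
$|t|^{1/2}\le\ell_i\le|t|/4$. Call such an index \emph{good} if one of the
bumps of $\zeta_i$ has its centre $p$ in $B_{1/4}(t/\ell_i)$. These events
are independent and have a common probability $c_2>0$. For good $i$, the
function $b(\,\cdot\,/\ell_i-p)$ equals $1$ on $B_D(t)$ and vanishes on
$B_D$. So, the mark $X_p$ affects neither $y|_{B_D}$ nor $y^t|_{B_D}$, while
it adds $c_1\ell_i^{\,\beta}X_p$ to $y(t)$. Averaging over this mark
produces a factor of modulus at most
\[
 C\,\bigl(|\kappa|\,\ell_i^{\,\beta}\bigr)^{-1}\le C\,|t|^{-\beta/4}\le\tfrac12 .
\]
Do this for all good indices, conditionally on everything else. With
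\eqref{coeff}, the total of the remaining terms is then at most
$C\,(1-c_2/2)^{\frac12\log^2|t|}$, as required.

\smallskip
\emph{Step 5: Conclusion.} Steps 3 and 4 prove the covariance bound. The
smooth patch observables span a dense subspace of $L^2(\Om,m)$, compare
\cite{LMS}, so the system is mixing. Lemma~\ref{lem:decay} gives
$S_P(B_\ve)=O(\ve^{2-\eta})$. The variance bound follows from this, from the
translation boundedness of $S_P$, and from
\[
 |\widehat{\mathbf 1_{B_s}}(p)|^2\le C\min\{s^{2d},\,s^{d-1}|p|^{-d-1}\}.
\]
For the comb of all points, $f_0(y)=\iint\varphi(-x)\,\tau(s+y(x))\dd s\dd x$
does not depend on $y$. The first term in \eqref{expand} then vanishes, and
$|\widehat\varphi|^2S_\bullet$ has a smooth density by Step 4. As $\varphi$
is arbitrary, so has $S_\bullet$.
\end{proof}

\section{Generic edge vectors}\label{sec:shape}

For $d\ge3$, Theorem~\ref{thm:sharp} shows that $S$ cannot be replaced by
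$S_\bullet$ in Theorem~\ref{thm:main}. We now prove that this failure
requires an algebraic coincidence among the edge vectors. To this end, we
replace $L$ by a nearby matrix $Q$, which is a shape deformation as in
\cite{CS}.

Let $\cU$ be the open set of all $Q\in\R^{d\times n}$ with
$\sup_\omega\|Q(A+g(\omega))-I\|<1/2$. It contains $L$, because $L(A+g)=I$.
For $Q\in\cU$, the maps
\[
 \varPsi_\omega(t)=Q\bigl(At+h_\omega(t)\bigr)
\]
are uniformly bi-Lipschitz diffeomorphisms of $\R^d$. The \emph{deformed
set} $\omega^Q=\varPsi_\omega(\omega)$ is an FLC Delone set, in which each
difference $x-y$ has become $Qa(x-y)$. Put
\[
 J_Q=\det\bigl(Q(A+g)\bigr),\quad Z_Q=\int J_Q\dd m,\quad
 m_Q=\frac{J_Q}{Z_Q}\,m,\quad
 \alpha^Q_s\omega=\omega-\varPsi_\omega^{-1}(s).
\]
By \eqref{cocycle}, $\alpha^Q$ is an action of $\R^d$ with
$(\alpha_s^Q\omega)^Q=\omega^Q-s$.

Let $\cT$ be the space of bounded measurable functions $f$ on $\Om$ that are
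$C^1$ along orbits, with bounded gradient $\nabla f$. This space is the same
for $\alpha$ and $\alpha^Q$, and the two gradients have comparable length at
every point.

\begin{lemma}\label{lem:deform}
The measure $m_Q$ is $\alpha^Q$-invariant. Under $m_Q$, the stationary
random set $\omega^Q$ has density $\rho_Q=\rho/Z_Q$ and autocorrelation
$\gamma_Q=\rho_Q\int\sum_{x\in\xi}\delta_{Qa(x)}\dd\nu(\xi)$.
\end{lemma}

\begin{proof}
The generators of $\alpha^Q$ are $X_j=\sum_ib_{ij}\partial_i$, where
$(b_{ij})=(Q(A+g))^{-1}$. Piola's identity for $\varPsi_\omega$ reads
$\sum_i\partial_i(J_Qb_{ij})=0$. Hence, $\int X_jf\dd m_Q=0$ for $f\in\cT$.
As $\cT$ is $\alpha^Q$-invariant and separates measures, $m_Q$ is invariant.
Next, $-\varPsi_\omega(x)=\varPsi_{\omega-x}(-x)$ and
$J_Q(\omega)=\det\varPsi'_{\omega-x}(-x)$. So, \eqref{campbell} and the
substitution $s=\varPsi_\xi(t)$ give
\[
 \int\sum_{x\in\omega}F\bigl(\omega-x,-\varPsi_\omega(x)\bigr)\dd m_Q(\omega)
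 =\rho_Q\iint F(\xi,s)\dd s\dd\nu(\xi).
\]
This identifies the density and the Palm measure of $\omega^Q$.
\end{proof}

We say that $Q\in\cU$ has \emph{finite energy} if
\[
 \int_{B_1}|p|^{-2}\dd\bigl(\widehat{\gamma_Q}-\rho_Q^2\,\delta_0\bigr)(p)<\infty .
\]
This is a condition on the ordinary diffraction near the origin. To compare
different $Q$, let $\cD$ be the linear space of all $F\in L^2(\Om,m)$ for
which there is a $C_F$ with
\[
 \Bigl|\int Ff\dd m\Bigr|\le C_F\,\|\nabla f\|_2\qquad\text{for all }f\in\cT .
\]
The space $\cT$ contains the mollifications of all bounded functions, and is
thus a core for $\nabla$. By the spectral theorem, $F\in\cD$ is therefore
equivalent to $\int|p|^{-2}\dd\sigma_F<\infty$.

\begin{lemma}\label{lem:neutral}
Let $\phi$ be bounded and measurable on $\varXi\times\R^d$. Suppose that all
$\phi(\xi,\cdot)$ have integral\/ $0$ and are supported in a fixed ball.
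Then, $F(\omega)=\sum_{x\in\omega}\phi(\omega-x,-x)$ belongs to $\cD$.
\end{lemma}

\begin{proof}
By \eqref{campbell},
$\int Ff\dd m=\rho\iint\phi(\xi,t)f(\xi-t)\dd t\dd\nu(\xi)$. In the inner
integral, we may subtract from $f(\xi-t)$ its mean over the ball.
Poincar\'e's inequality, the Cauchy--Schwarz inequality and \eqref{campbell}
bound the result by $C\|\nabla f\|_2$.
\end{proof}

\begin{theorem}\label{thm:shape}
At least one of the following statements holds.
\begin{itemize}
\item[(i)] There is a non-trivial linear relation that is satisfied by the
$d\times d$ minors of every $Q\in\cU$ of finite energy.
\item[(ii)] One has $W(0)<\infty$, and the conclusions of
Theorem~$\ref{thm:main}$ hold for the random set $\omega^Q$ and the lattice
$\{(Qa(x),x^\star):x\in M\}$, for every $Q\in\cU$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a real $\psi\in C_c^\infty(\R^d)$ with integral $1$, and put
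\[
 N(\omega)=\sum_{x\in\omega}\psi(-x),\qquad
 N_Q(\omega)=\sum_{x\in\omega}\psi\bigl(-\varPsi_\omega(x)\bigr).
\]
Let $Q$ have finite energy. For the action $\alpha^Q$, the function
$N_Q-\rho_Q$ has the spectral measure
$|\widehat\psi|^2(\widehat{\gamma_Q}-\rho_Q^2\delta_0)$. It thus belongs to
the analogue of $\cD$ for $(\alpha^Q,m_Q)$. The gradients and the measures
of the two systems are comparable, so $(N_Q-\rho_Q)J_Q\in\cD$.
Lemma~\ref{lem:neutral} with
\[
 \phi(\xi,t)=\psi\bigl(\varPsi_\xi(t)\bigr)\det\varPsi_\xi'(t)-\psi(t)
\]
shows that $N_QJ_Q-N\in\cD$. Taking the difference and dividing by $\rho_Q$,
we find that
\[
 \varTheta(Q):=J_Q-Z_Q\,N/\rho\ \in\ \cD .
\]
This expression makes sense for every $d\times n$ matrix $Q$. By the
Cauchy--Binet formula, it depends linearly on the vector of $d\times d$
minors of $Q$.

Suppose that (i) fails. Then, the vectors of minors of the finite energy
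matrices span the whole space, and $\varTheta(Q)\in\cD$ for all $Q$. Let
$Q_{ij}$ arise from $L$ by adding $1$ to the entry $(i,j)$. We have $J_L=1$
and $J_{Q_{ij}}=1+A_{ji}+g_{ji}$, whence
\[
 g_{ji}=\varTheta(Q_{ij})-(1+A_{ji})\,\varTheta(L)\ \in\ \cD .
\]
This holds for all entries of $g$, so $W(0)<\infty$.

Finally, let $Q\in\cU$. Then, $\|QA-I\|<1/2$, and
$(t,y)\mapsto(QAt+Qy,y)$ is an invertible map that sends $\cL$ to the
lattice in (ii). Moreover, $|Qa(x)|\ge|x|/2$ for $x\in\xi\in\varXi$. By
Lemmas~\ref{lem:var} and \ref{lem:deform}, the proof of
Theorem~\ref{thm:DW} applies to $\gamma_Q$, with $K_\ve(Qa(x))$ in place of
$K_\ve(x)$. Lemma~\ref{lem:dirichlet} holds for any lattice, and the proof
of Theorem~\ref{thm:main} goes through with the same $v$.
\end{proof}

The minors are linearly independent polynomials in $Q$. The relation in (i)
thus defines a proper algebraic subset, which is nowhere dense and has
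measure $0$.

\begin{coro}
For all $Q\in\cU$ outside a proper algebraic subset, finite energy implies
that $\omega^Q$ has a relatively dense set of Bragg peaks. For $d\ge3$, this
applies whenever $\widehat{\gamma_Q}-\rho_Q^2\delta_0$ has a bounded density
near $0$. For $d=2$, it applies whenever the number of points of $\omega^Q$
in $B_s$ has variance $O(s^{2-\eta})$ for some $\eta>0$. \qed
\end{coro}

\section{Random tilings and Meyer sets}\label{sec:appl}

The vertex sets of face to face tilings by translates of finitely many
convex polytopes have FLC. Our results therefore apply to every stationary
measure on such tilings.

\begin{ex}
Consider tilings of $\R^3$ by the two golden rhombohedra, with edges along
the six icosahedral axes. Every stationary measure obeys the following
alternative. Either it has a relatively dense set of Bragg peaks, at
positions given by the dual lattice for its mean slope, or there is a patch
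whose number variance is not $O(s^{4-\eta})$ for any $\eta>0$. The Bragg
peaks predicted in \cite{Els,Hen} thus follow from a second moment estimate
that is much weaker than the expected order $s^3$. We do not prove this
estimate for the measures of maximal entropy.
\end{ex}

\begin{ex}
Let $d=2$ and suppose that $S$ has a bounded density near $0$, as is
expected for planar random tilings. Then, $V(\ve)\le C\log(2/\ve)$. For
small $\kappa\ne0$, Theorem~\ref{thm:DW} places an intensity of at least
$\rho^2/2$ within distance $\exp(-c/|\kappa|^2)$ of $k$. This is the scale
suggested by the heuristic peak shape $|p-k|^{-2+c|\kappa|^2}$ of
\cite{Hen}.
\end{ex}

If the fluctuations are small uniformly, rather than in mean square, no
points have to be removed. Recall that a Delone set $\omega$ is a
\emph{Meyer set} when $\omega-\omega$ is uniformly discrete.

\begin{theorem}\label{thm:meyer}
Let $\omega$ be an FLC Delone set with uniform cluster frequencies, and let
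$\rho_P$ be the frequency of $P\in\cP$ per unit volume. Put
\[
 \varDelta(s)=\max_{P\in\cP}\,\sup_{t\in\R^d}\,
 \bigl|\mu_P^\omega(B_s(t))-\rho_P\,|B_s|\bigr| .
\]
If $\int_1^\infty\varDelta(s)\,s^{-d}\dd s<\infty$, then $\omega$ is a Meyer
set. In particular, this is the case when $\varDelta(s)=O(s^{d-1-\eta})$ for
some $\eta>0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:interpol} to the hull of $\omega$. Put
$A=\sum_P\rho_P\int G_P$ and $y(t)=u_\omega(t)-At$. Then, $y$ is Lipschitz
and $y'=\sum_PG_P*(\mu_P^\omega-\rho_P)$.

Let $\varphi(t)=f(|t|)$ be a radial Schwartz function with
$\widehat\varphi=1$ on $B_1$ and $\widehat\varphi=0$ outside $B_2$. Write
$\varphi_T(t)=T^{-d}\varphi(t/T)$, and likewise for other functions. From
$\varphi_T=-T^{-d-1}\int_0^\infty f'(s/T)\,\mathbf 1_{B_s}\dd s$, we obtain
\[
 \|y'*\varphi_T\|_\infty\le b(T):=
 C\,T^{-d-1}\int_0^\infty\varDelta(s)\,|f'(s/T)|\dd s .
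\]
Since $\sum_{j\ge0}2^{-jd}|f'(2^{-j}s)|\le C(1+s)^{-d}$, the hypothesis gives
$\sum_{j\ge0}2^j\,b(2^j)<\infty$.

The Fourier transform of $\varphi-\varphi_2$ is supported in
$\{1/2\le|p|\le2\}$. Hence, $\varphi-\varphi_2=\sum_i\partial_i\psi^i$ with
Schwartz functions $\psi^i$ whose transforms are supported there too. As
$\psi^i_T=\psi^i_T*\varphi_{T/2}$, we get
\[
 \|y*\varphi_T-y*\varphi_{2T}\|_\infty
 =T\,\Bigl\|\sum_i(\partial_iy*\varphi_{T/2})*\psi^i_T\Bigr\|_\infty
 \le C\,T\,b(T/2).
\]
The function $y-y*\varphi_2$ is bounded. Summation over dyadic $T$ shows
that $y-y*\varphi_{2^j}$ is bounded uniformly in $j\ge1$. The derivative of
$y*\varphi_{2^j}$ tends to $0$ uniformly, so $|y(t)-y(t')|\le C$ for all
$t,t'$.

It follows that $a(x)-Ax$ is bounded on
$(\omega-\omega)-(\omega-\omega)$. The elements of this set in $B_1$ have
bounded addresses, and are thus finite in number. This means that
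$\omega-\omega$ is uniformly discrete.
\end{proof}

\end{document}
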